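\documentclass[10pt,reqno]{amsart}
\usepackage{geometry,amsfonts,amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PSL}{\textup{PSL}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\GamL}{\Gamma\textup{L}}
\newcommand{\GamU}{\Gamma\textup{U}}
\newcommand{\Hb}{\bar H}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{On two-orbit subgroups of finite classical groups that stabilize a maximal totally singular subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the groups of semisimilarities of a finite classical polar space that stabilize a maximal totally singular or isotropic subspace and have exactly two orbits on points. This is the case left open in the classification of two-orbit groups by Feng and Xiang. The result holds for all ranks $r\ge2$ and all fields.
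\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The linear groups that are transitive on nonzero vectors were classified by Hering \cite{Her}, and the irreducible ones with two orbits on nonzero vectors by Foulser and Liebeck, cf.\ \cite{Lie}. For a finite classical polar space $\cP$, the point-transitive groups of semisimilarities were found by Giudici, Glasby and Praeger \cite{GGP}. Feng and Xiang \cite{FX} then treated the groups with two orbits on points, for $\cP\ne Q^+(3,q)$ of rank at least $2$. One case remained open, namely (R1) of \cite[Theorem~1.1]{FX}, in which one orbit is the point set of a maximal totally singular or isotropic subspace $W$; see \cite[Remark~1.2]{FX}. The purpose of this paper is to settle that case.

Let $F=\F_q$ with $q=p^f$ and $p$ prime. Let $(V,\kappa)$ be a symplectic or quadratic space over $F$ whose polar space $\cP$ has rank $r\ge2$. We identify $Q(2r,q)$ with $W(2r-1,q)$ for even $q$, and we call isotropic vectors singular. The unitary spaces will be obtained by field reduction. Let $H$ be a group of semisimilarities that stabilizes $W$. Adjoining the scalars does not alter the orbits on points, so we assume that $F^*\le H$. We say that $H$ is \emph{of type} (R1) if it has two orbits on the points of $\cP$.

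Set $E=V/W^\perp$ and $V_0=W^\perp/W$. Let $U$ be the unipotent radical of the stabilizer of $W$, and let $Z$ be the subgroup of $U$ that centralizes $W^\perp$. Then $Z$ is the space of symmetric or alternating bilinear forms on $E$ according as $\kappa$ is symplectic or quadratic, and $U/Z=\Hom_F(E,V_0)$. We write
\[
G=H^E,\qquad N=H\cap U,\qquad Y=NZ/Z .
\]
We call a subgroup of $U$ \emph{full} if it is transitive on the singular vectors in each nonzero coset of $W^\perp$. Our first theorem says that, with a short list of exceptions, a group of type (R1) has a full subgroup $N$. The second determines when $N$ is full.

When $\cP=Q^-(5,q)$ and $G\le\GamL_1(q^2)$, we identify both $E$ and $V_0$ with $\F_{q^2}$, the form on $V_0$ being the norm. We refer to this as the \emph{quadrangle case}. Here $U/Z=M_1\oplus M_2$, where $M_1$ and $M_2$ consist of the maps $x\mapsto yx$ and $x\mapsto yx^q$ respectively. We say that $Y$ is a \emph{twisted field} if, as in Albert's construction \cite{Alb},
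\[
Y=\{x\mapsto yx+\omega y^{p^k}x^q\mid y\in\F_{q^2}\},
\]
where $\omega\ne0$ and $-\omega$ is not a $(p^{\gcd(k,f)}-1)$-th power in $\F_{q^2}$.

\begin{thm}\label{thmA}
Suppose that $\cP\ne Q^+(3,q)$. Then $H$ is of type \textup{(R1)} if and only if $G$ is transitive on the nonzero vectors of $E$, and either $N$ is full or one of the following holds:
\begin{enumerate}
\item[(E1)] $(\cP,H^\infty)$ is $(Q^+(5,2),\SL_3(2))$, $(Q^+(7,2),\SL_4(2))$ or $(Q^+(7,3),\Sp_4(3))$, and $H^\infty$ stabilizes no totally singular complement of $W$;
\item[(E2)] $\cP=W(5,2)$, $G=\SL_3(2)$, $N\cong 2^3$ is the space of alternating forms, and $H$ preserves no quadratic form that polarizes to $\kappa$;
\item[(E3)] $\cP=Q^-(7,2)$, $G=\SL_3(2)$, $|N|=2^6$, and $H$ fixes no nonzero vector;
\item[(E4)] $\cP=Q^-(5,q)$, $H\le\GamU_3(q)$, and $H$ is transitive on the $q^3$ points of the unital other than $W$; here $|N|=q^3/p$, or $p=2$ and $|N|=q^3/4$;
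\item[(E5)] we are in the quadrangle case, $p$ is an odd divisor of $f$, $Y$ is a twisted field, $|N|=q^3/p$, and the stabilizer in $H$ of a nonzero coset of $W^\perp$ permutes transitively the $p$ orbits of $N$ on its singular vectors.
\end{enumerate}
Each of \textup{(E1)--(E5)} occurs.
\end{thm}

Suppose that $G$ is transitive. Hering's theorem, recalled in Section~\ref{ssNot}, provides an extension field $K$ of $F$, of degree $b$ say, over which $G$ is semilinear. Each $F$-bilinear form on $E$ has a unique expression $B=\sum_{i=0}^{b-1}\tr_{K/F}\circ B_i$, where $B_i$ is $K$-linear in the first variable and $q^i$-semilinear in the second. For a subgroup $M$ of $Z$, let $I(M)$ be the set of $i$ such that $B_i\ne0$ for some $B\in M$. Put $I=I(N\cap Z)$ and $\delta=\gcd(I\cup\{b\})$.

\begin{thm}\label{thmB}
Suppose that $\cP\ne Q^+(3,q)$ and that $G$ is transitive on the nonzero vectors of $E$. Then $N$ is full if and only if one of the following holds:
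\begin{enumerate}
\item[(F1)] $\cP=W(2r-1,q)$ with $q$ even, and $N$ contains a form that is not alternating;
\item[(F2)] $\cP=W(2r-1,q)$ with $q$ odd, $|N|\ge q^r$, and either $b/\delta$ is odd or $i/\delta$ is even for some $i\in I$;
\item[(F3)] $\cP=Q^+(2r-1,q)$, $|N|\ge q^{r-1}$ and $\delta=1$;
\item[(F4)] $\cP=Q(2r,q)$ with $q$ odd, and $N=U$;
\item[(F5)] $\cP=Q^-(2r+1,q)$, we are not in the quadrangle case, the images of the maps in $Y$ span $V_0$, and $\delta=1$;
\item[(F6)] we are in the quadrangle case, $Z\le N$, and $\{\alpha(1)\mid\alpha\in Y\}=V_0$.
\end{enumerate}
If $p^{2f}-1$ has a primitive prime divisor, then the last condition in \textup{(F6)} holds exactly when $Y$ contains $M_1$ or $M_2$, or is a twisted field.
\end{thm}

\begin{corollary}\label{cor}
Let $H$ be a group of semisimilarities of a unitary space over $\F_{q^2}$ of rank $m\ge2$ that contains the scalars and stabilizes a maximal totally isotropic subspace. Define $G$, $N$ and $\delta$ with respect to the quadratic form $v\mapsto\kappa(v,v)$ over $\F_q$. Then $H$ is of type \textup{(R1)} if and only if $G$ is transitive and
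\begin{enumerate}
\item[(1)] for $H(2m-1,q^2)$, we have $|N|\ge q^{2m-1}$ and $\delta=1$;
\item[(2)] for $H(2m,q^2)$, the group $N$ is the whole unipotent radical of the unitary parabolic subgroup.
\end{enumerate}
In particular, in any polar space of rank at least $2$ other than $Q^+(3,q)$, a group $H$ of type \textup{(R1)} with $O_p(H)=1$ is in \textup{(E1)}.
\end{corollary}

\begin{remark}
When $N$ is full, every group $H$ with the given $G$ and $N$ is of type (R1), whether or not it splits over $N$. We do not count the conjugacy classes of these extensions. For the grid $Q^+(3,q)$, type (R1) means that $H$ is transitive on the $q+1$ points of $W$ and on the $q$ lines disjoint from $W$, since these numbers are coprime. Like \cite{FX}, we do not treat the other two-orbit groups of the grid.
\end{remark}

We now comment on earlier work and on the proofs. In the symplectic case, $V{:}H$ is an imprimitive affine group of rank $3$. Li, Liu, Yi and Zhu \cite{LLYZ} classified such affine groups when $O_p(H)=1$, and their theorem contains the symplectic case of the last assertion of Corollary~\ref{cor}. The decomposition of $Z$ used below, and conditions of the shape $\delta=1$, come from the study of factorizations of classical groups \cite{BL,FLLWXZ,GLWX}, where the question is transitivity on nonsingular vectors. Our main tool is Lemma~\ref{lemChi}, which converts transitivity into the nonvanishing of certain homomorphisms to $\F_p$. The proofs depend on the classification of finite simple groups through Hering's theorem. They use no machine computation.

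The paper is organized as follows. Section~2 fixes notation and collects the group theoretic and arithmetic lemmas. Sections~3 and~4 prove Theorems~\ref{thmB} and~\ref{thmA} respectively outside the quadrangle case, and Section~5 deals with that case. Corollary~\ref{cor} is proved in Section~6.

\section{Preliminaries}

\subsection{Notation and basic definitions}\label{ssNot}

We write $n=fr$, $R=\frac{q^r-1}{q-1}$ and $E^\#=E\setminus\{0\}$. The symbol $\tr$ without subscript is the trace to $\F_p$, and $v_\ell$ is the $\ell$-adic valuation. By Zsigmondy's theorem, $p^n-1$ has a primitive prime divisor unless $p^n=64$, or $n=2$ and $p+1$ is a power of $2$. Such a prime exceeds $n$.

\medskip\noindent\textbf{The parabolic subgroup}\medskip

Write $V=W\oplus V_0\oplus E$ with $E$ totally singular, and identify $W$ with the dual of $E$. In the orthogonal case $\kappa(w,v,x)=w(x)+\kappa_0(v)$, where $\kappa_0$ is anisotropic with polar form $\beta_0$. The group $U$ consists of the maps
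\[
u(\alpha,B):\ (w,v,x)\mapsto\bigl(w+B(x,\cdot)-\beta_0(v,\alpha(\cdot)),\ v+\alpha(x),\ x\bigr),
\]
where $\alpha\in\Hom_F(E,V_0)$ and $B$ is a bilinear form on $E$. The form $B$ is symmetric if $\kappa$ is symplectic, and satisfies $B(x,x)=-\kappa_0(\alpha x)$ otherwise. The subgroup $Z$ is given by $\alpha=0$ and is central in $U$. Up to sign, the commutator of $u(\alpha,B)$ and $u(\alpha',B')$ is the form
\begin{equation}\label{eqComm}
(x,y)\mapsto\beta_0(\alpha x,\alpha'y)-\beta_0(\alpha'x,\alpha y).
\end{equation}
Hence $[U,U]=Z$ if $V_0\ne0$, and in that case $NZ=U$ implies $N=U$.

Let $L$ be the stabilizer of the three summands, and put $\Hb=UH\cap L\cong H/N$. We have $L\le\GamL(E)\times\Lambda$, where $\Lambda=\GamL_1(q)$ or $\GamL_1(q^2)$ records the multiplier $\lambda$ and the action on $V_0$.

Let $X$ be the set of singular vectors outside $W$, and let $X_x$ be the set of those with last coordinate $x\in E^\#$. A group has equally many orbits on the points and on the hyperplanes of $E$. So $H$ is of type (R1) if and only if $G$ is transitive on $E^\#$ and $H$ is transitive on $X$. \emph{We assume from now on that $G$ is transitive on $E^\#$.} If $N$ is full, then $H$ is clearly transitive on $X$.

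For $M\le Z$ put $Mx=\{B(x,\cdot)\mid B\in M\}$ and
\[
x^M=\{e\in E\mid\tr B(x,e)=0\text{ for all }B\in M\}.
\]
We call $M$ \emph{$Z$-full} if $Mx=Zx$ for all $x\in E^\#$. This means that $x^M=0$ in the symplectic case and $x^M=Fx$ in the orthogonal case, and it agrees with fullness when $V_0=0$. Put $Yx=\{\alpha x\mid\alpha\in Y\}$. Then $N$ is full whenever $Yx=V_0$ and $N\cap Z$ is $Z$-full.

\medskip\noindent\textbf{The transitive linear groups}\medskip

By Hering's theorem \cite{Her}, \cite[Appendix~1]{Lie}, there is a field $K\supseteq F$ with $G\le\GamL_a(K)$ and $ab=r$ such that one of the following holds.
\begin{enumerate}
\item[(H1)] $a=1$.
\item[(H2)] $G$ has a perfect normal subgroup $S$ that is transitive on $E^\#$. It is $\SL_a(K)$, $\Sp_a(K)'$ ($a\ge4$), $G_2(K)'$ ($a=6$, $p=2$) or $A_7$ ($a=4$, $|K|=2$).
\item[(H3)] $p$ is odd, $p^2\nmid|G|$, and $G$ has a normal subgroup $S$ that contains $-1$. It is $Q_8$ ($a=2$, $|K|=p$, $\SL_2(3)\le G$), $\SL_2(5)$ ($a=2$, $|K|\in\{9,11,19,29,59\}$), $2_-^{1+4}$ ($a=4$, $|K|=3$, $5$ divides $|G|$) or $\SL_2(13)$ ($a=6$, $|K|=3$).
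\end{enumerate}

In case (H1) put $G_0=G\cap K^*$ and $d=|K^*:G_0|$. The cyclic group $G/G_0$ is transitive on $K^*/G_0$, and $F^*\le G_0$. Hence $d$ divides $\gcd(n,R)$. Since no map $y\mapsto s-y$ is a $4$-cycle on $\mathbb Z/4$, we also have
\begin{equation}\label{eqDick}
q=3\text{ and }4\mid d\quad\Longrightarrow\quad 2d\mid r.
\end{equation}
The preimage of $G_0$ in $\Hb$ has a normal Hall $p'$-subgroup $A$, which maps onto $G_0$. If $r\ge3$, let $S$ be a subgroup of $G_0$ whose order is a primitive prime divisor of $p^n-1$, or is $21$ if $|K|=64$.

Whenever $S$ is defined, $E$ is an irreducible $\F_pS$-module with endomorphism field $K$.

\medskip\noindent\textbf{The decomposition of $Z$}\medskip

For $0\le i\le b/2$, let $Z_i$ consist of the forms in $Z$ all of whose components other than $B_i$ and $B_{b-i}$ vanish. Then $Z=\bigoplus_iZ_i$, and each $Z_i$ is $\Hb$-invariant.

We call $t\in K$ an \emph{obstruction} for $M\le Z$ if $B(x,tx)=0$ for all $B\in M$ and $x\in E$, and if in addition $t\ne0$ in the symplectic case and $t\notin F$ in the orthogonal case. A subgroup with an obstruction is not $Z$-full.

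\begin{lemma}\label{lemObs}
Let $0\ne M\le Z$ and $\delta_M=\gcd(I(M)\cup\{b\})$. Then $M$ has an obstruction if and only if
\begin{enumerate}
\item[(1)] $\delta_M>1$, when $\kappa$ is quadratic;
\item[(2)] $M$ consists of alternating forms, when $\kappa$ is symplectic and $p=2$;
\item[(3)] $b/\delta_M$ is even and $i/\delta_M$ is odd for all $i\in I(M)$, when $\kappa$ is symplectic and $p$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\epsilon=-1$ if $\kappa$ is symplectic and $\epsilon=1$ otherwise. The quadratic form $B(x,tx)$ has zero polarization exactly when $B(x,ty)=\epsilon B(tx,y)$, that is, when $t^{q^i}=\epsilon t$ for all $i$ with $B_i\ne0$. For odd $p$ this is equivalent to its vanishing. For $p=2$ the condition passes to $s=\sqrt t$ and gives $B(x,tx)=B(sx,sx)$, so for $t\ne0$ the form vanishes if and only if $B$ is alternating. The three statements follow.
\end{proof}

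\subsection{Some group theoretic lemmas}

\begin{lemma}\label{lemS}
Whenever $S$ is defined, $\Hb$ contains $S\times1\le\GamL(E)\times\Lambda$ as a normal subgroup. In case \textup{(H1)} with $|K|=64$, the group $G$ has an element of order $9$ whose cube lies in $K^*$.
\end{lemma}
\begin{proof}
The group $\Lambda$ is supersoluble. In cases (H2) and (H3), the supersoluble residual of $\Hb$ therefore has trivial $\Lambda$-component, and its image in $G$ contains $S$. In case (H1) with $r\ge3$, a primitive prime divisor does not divide $|\Lambda|$.

Let $|K|=64$. The orbits on $E^\#$ of a Sylow $3$-subgroup of $G$ have length divisible by $9$. The elements of order dividing $3$ in the Sylow $3$-subgroup $C_9{:}C_3$ of $\GamL_1(64)$ form a group of order $9$ with an orbit of length $3$. So $G$ has an element of order $9$, and its cube lies in $K^*$. For $r\ge3$, neither $9$ nor $7$ divides $|\Lambda|$, and the claim on $S$ follows.
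\end{proof}

We identify $S$ with this subgroup of $\Hb$.

\begin{lemma}\label{lemIrr}
A subgroup of $\GamL_m(q)$, $m\ge2$, that is transitive on points is irreducible over $\F_p$.
\end{lemma}
\begin{proof}
A proper nonzero invariant subgroup, of order $p^s$ say, meets all $1$-spaces in equally many vectors. So $\frac{q^m-1}{q-1}$ divides $p^{\gcd(s,fm)}-1$. But the latter is less than $q^{m/2}\le q^{m-1}$.
\end{proof}

\begin{lemma}\label{lemCop}
Let $A_1$ be a normal $p'$-subgroup of $\Hb$. After conjugation by an element of $U$, we have $H=N(H\cap C_U(A_1)\Hb)$. If $H\le M\Hb$ for an $\Hb$-invariant subgroup $M$ of $U$ that is not full, then $H$ is intransitive on $X$.
\end{lemma}
\begin{proof}
The first claim follows from the Schur--Zassenhaus theorem and the Frattini argument. For the second, the $M\Hb$-orbit of $(0,0,x)$ meets $X_x$ in a single $M$-orbit.
\end{proof}

Put $(M,M_0)=(Z,N)$ if $V_0=0$, and $(M,M_0)=(U/Z,Y)$ otherwise. Each $h\in\Hb$ lifts to an element $hu$ of $H$ with $u\in U$. The image $c(h)$ of $u$ in $M/M_0$ defines a cocycle $c$. For an $\F_p$-linear functional $\xi$ on $M/M_0$, the map $\chi_\xi=\xi\circ c$ is a homomorphism from the stabilizer $\Hb_\xi$ to $\F_p$, and $\chi_{\xi g}(h^g)=\chi_\xi(h)$ for $g\in\Hb$. Let $\Xi_x$ be the set of nonzero functionals that factor through the evaluation map $M/M_0\to Mx/M_0x$.

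\begin{lemma}\label{lemChi}
Let $x\in E^\#$.
\begin{enumerate}
\item[(a)] If $H$ is transitive on $X$, then $\chi_\xi$ is nonzero on $\Hb_{x,\xi}$ for every $\xi\in\Xi_x$. The converse holds if $V_0=0$ or $Z\le N$.
\item[(b)] If $h^p=1$ and $\xi=\eta(1+h+\cdots+h^{p-1})$ for a functional $\eta$ on $M/M_0$, then $\xi(c(h))=0$.
\item[(c)] Let $\xi\in\Xi_x$, and let $\Omega$ be the $S$-orbit of $(x,\xi)$. Suppose that $p\nmid|\Omega|$ and $\sum_{(x',\xi')\in\Omega}\xi'=0$. If $\chi_\xi$ vanishes on $S_{x,\xi}$, then $H$ is intransitive on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The stabilizer $H_x$ acts on $Mx/M_0x$ by $y\mapsto yh+c(h)x$. If it is transitive on $X_x$, then this action is transitive, and the converse holds when $V_0=0$ or $Z\le N$. The functions $1$ and $\exp(2\pi\sqrt{-1}\,\xi/p)$, $\xi\in\Xi_x$, form a basis of the complex functions on $Mx/M_0x$. The group $H_x$ acts monomially on this basis, and the stabilizer of the line belonging to $\xi$ acts on that line through $\chi_\xi$. So a nonconstant invariant function exists if and only if some $\chi_\xi$ vanishes on $\Hb_{x,\xi}$.

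(b) We have $\xi(c(h))=\eta(c(h^p))=0$.

(c) The group $S\Hb_{x,\xi}$ acts on $\Omega\times\F_p$ by
\[
(x',\xi',s)\mapsto\bigl(x'h,\ \xi'h,\ s+(\xi'h)(c(h))\bigr).
\]
By hypothesis, the $S$-orbits are the graphs of the $p$ functions $\phi+j$, $j\in\F_p$, for some $\phi:\Omega\to\F_p$. The sum of the values of such a function is preserved by the whole group, because $\sum\xi'=0$. It distinguishes the $p$ orbits, because $p\nmid|\Omega|$. So $\Hb_{x,\xi}$ fixes each orbit, which means that $\chi_\xi$ vanishes on it. Now apply (a).
\end{proof}

We shall use the following result of Bell \cite{Bell}. For $0<i<a$, the group $H^1(\SL_a(K),\wedge^iK^a)$ is zero unless $a=p=2<|K|$, or $(a,|K|)=(3,2)$, or $(a,|K|,i)=(4,2,2)$. In these cases it has dimension $1$.

\begin{lemma}\label{lemH1}
Suppose that $p$ is odd, $V_0\ne0$, and we are not in the quadrangle case. Then $H$ is $U$-conjugate to a subgroup of $\hat Y\Hb$, where $\hat Y=NZ$.
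\end{lemma}
\begin{proof}
It suffices to show that $H^1(\Hb,U/\hat Y)=0$. In case (H1), the $p'$-group $A$ has no nonzero fixed vector on $U/Z$. This follows from $S\le A$ if $r\ge3$, and from $G_0\ne F^*$ if $r=2$ and $\dim V_0=1$. In the other cases $U/\hat Y$ is a sum of copies of $W$ as an $S$-module. Either $-1\in S$, or $S=\SL_a(K)$ and Bell's result applies.
\end{proof}

\subsection{The one-dimensional semilinear groups}

Throughout this subsection we are in case (H1).

\begin{lemma}\label{lemEven}
If $r$ is even and $\gcd(q+1,R/d)\le2$, then $q=3$ and $r\equiv2\pmod4$.
\end{lemma}
\begin{proof}
For a prime $\ell\mid q+1$ we have $v_\ell(R)=v_\ell(q+1)+v_\ell(r/2)$. Since $d\mid fr$, the hypothesis gives $q+1\mid4f$. Thus $q=3$, and then $v_2(d)=v_2(r)$. Now use \eqref{eqDick}.
\end{proof}

\begin{lemma}\label{lemNT}
If $0\le i<j<r/2$, then $1+q^i\not\equiv p^k(1+q^j)\pmod{R/d}$ for every $k$.
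\end{lemma}
\begin{proof}
Suppose that the congruence holds.

Let $r=3$, so that $(i,j)=(0,1)$. Since $1+q\equiv-q^2\pmod R$, the number $R/d$ divides one of $2P+1$, $2P+q$ and $2P-q-1$, where $P<q$ is a power of $p$. These are nonzero and at most $2q$ in absolute value, so $q+1<2d$. As $d\mid\gcd(3f,R)$, this forces $q=4$ and $R/d=7$. But $7$ divides no number $2^k+1$.

If $r$ is even and $i\not\equiv j\pmod2$, then $\gcd(q+1,R/d)\le2$, so Lemma~\ref{lemEven} applies. This excludes $r=4$. Let $r=6$. Reducing modulo $(q^2+q+1)/\gcd(d,q^2+q+1)$ and arguing as for $r=3$, we find that $i\ne0$. Hence $(i,j)=(1,2)$ and $q=3$. But $4\not\equiv10\cdot3^k\pmod{91}$.

Let $r=5$ or $r\ge7$. After multiplying by a power of $p$ and possibly exchanging the two sides, we see that $R/d$ divides
\[
e=q^{a_1}+q^{a_2}-P(q^{a_3}+q^{a_4}),
\]
where $P\le p^{\lfloor f/2\rfloor}$ is a power of $p$, and $a_1-a_2$ and $a_3-a_4$ are congruent modulo $r$ to $\pm i$ and $\pm j$ in some order. The exponents may be shifted simultaneously modulo $r$, and $e\ne0$ by the uniqueness of expansions in base $p$.

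If the four exponents are distinct, shift them into $[0,r-\lceil r/4\rceil]$. Then $|e|<P(q+1)q^{r-\lceil r/4\rceil-1}$. Otherwise shift them into $[0,r-\lceil r/3\rceil]$, so that $|e|<2Pq^{r-\lceil r/3\rceil}$. Since $R>(q+1)q^{r-2}$, we obtain
\begin{equation}\label{eqGap}
q^{\lceil r/4\rceil-1}<dP\qquad\text{or}\qquad q^{\lceil r/3\rceil-1}<2dP.
\end{equation}
As $d\le fr$, this implies $f\le14$ and $r\le20$.

Suppose that $r=8$. Then $i\equiv j\pmod 2$. If $(i,j)=(0,2)$, the odd part of $q^2+1$ divides $f$, which is absurd. So $(i,j)=(1,3)$. The odd part $m$ of $q^4+1$ has all its prime divisors congruent to $1$ modulo $8$, so it is prime to $d$ and to $q+1$. Hence $q^2-q+1\equiv\pm p^s\pmod m$ with $0\le s<4f$. This is impossible, since the two sides differ by a nonzero number of absolute value less than $m$.

For the remaining $r$, the conditions \eqref{eqGap} and $d\mid\gcd(fr,R)$ leave only $(q,r)=(16,5)$, $(81,5)$, $(8,7)$ and $(4,9)$, each with $d\mid r$. In these cases $\gcd(f,r)=1$ and $\frac{p^r-1}{p-1}$ divides $R/d$. So the congruence gives a solution with $q=p$ and $d=1$, which violates \eqref{eqGap}.
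\end{proof}

\begin{proposition}\label{propOne}
Suppose that $r\ge3$. Then $C_U(A)=1$, and each $\Hb$-submodule $M$ of $Z$ is the direct sum of the subgroups $M\cap Z_i$. Moreover, $M\cap Z_i$ is $0$ or $Z_i$, except that it may have order $8$ when $(q,r,i)=(2,6,1)$.
\end{proposition}
\begin{proof}
An element of $A$ that acts on $E=K$ as $\gamma$ acts on $Z_i$ as the scalar $\lambda\gamma^{-1-q^i}$. If $(q,r)=(2,6)$, then the exponents $2,3,5,9$ lie in distinct cyclotomic classes modulo $21$, of sizes $6,3,6,3$, and everything follows by considering $S$. We exclude this pair.

For $i\ne r/2$, the group $S$ is irreducible on $Z_i$. The group $\Hb$ is transitive on the points of the dual of $Z_{r/2}$, because the norm $K\to\F_{q^{r/2}}$ is onto. So $Z_{r/2}$ is irreducible by Lemma~\ref{lemIrr}, and it is smaller than the other nonzero summands. An isomorphism between $Z_i$ and $Z_j$ with $i<j<r/2$ would give $\gamma^{1+q^i-p^k(1+q^j)}\in F^*$ for some $k$ and all $\gamma\in G_0$, contrary to Lemma~\ref{lemNT}. This proves the claims on $M$.

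The group $S$ has no nonzero fixed vector on $U/Z$, nor on $Z_i$ for $i\ne r/2$. If $A$ centralizes $Z_{r/2}$, then $\frac{q^{r/2}-1}{q-1}$ divides $d$. For $r\ge6$ this number exceeds $fr$. For $r=4$ we get $(q,d)=(3,4)$, contrary to \eqref{eqDick}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

In this section and the next we exclude the quadrangle case.

\subsection{The submodules of $Z$}

\begin{proposition}\label{propZ}
Suppose that $\kappa$ is symplectic or $r\ge3$. Let $M$ be an $\Hb$-submodule of $Z$ that is not $Z$-full and has no obstruction. Then one of the following holds:
\begin{enumerate}
\item[(1)] $\kappa$ is quadratic, $K=F$, and $M\le C_Z(S)$, a group of order at most $q$;
\item[(2)] we are in case \textup{(H1)}, and $(q,r,|M|)$ is $(2,6,8)$ or $(3,2,3)$.
\end{enumerate}
In both cases $|M|<|Zx|$.
\end{proposition}
\begin{proof}
Fix $x\in E^\#$. We divide the proof into five steps.

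\emph{Step 1: $\kappa$ is quadratic and $K=F$.} For each group $S$ in (H2) and (H3), the module $Z=\wedge^2W$ has exactly one $\Hb$-composition factor on which $S$ acts nontrivially. For $\SL_2(13)$, note that the $\Sp_6(3)$-factors have dimensions $1,13,1$ and that every nontrivial irreducible module of $\PSL_2(13)$ in characteristic $3$ has dimension at least $7$. If $M$ involves that factor, then $S$ centralizes $Z/M$. For $e\in x^M\setminus Fx$, the functional $B\mapsto\tr B(x,e)$ is then fixed by $S$. So $S$ stabilizes $\la x,e\ra$, which is impossible. Hence $M\le C_Z(S)$, and $|C_Z(S)|\le q$ by Schur's lemma.

\emph{Step 2: the rest of case} (H2). Suppose that $tx\in x^M$ with $t\in K$. Since $S$ is transitive and $K$-linear, $\tr B(y,ty)=0$ for all $y\in E$ and $B\in M$. Replacing $y$ by its $F$-multiples gives $B(y,ty)=0$.

Let $P$ be a Sylow $p$-subgroup of $S_x$. Then $C_E(P)=Kx$, and $x^M$ is $P$-invariant. So in the symplectic case $x^M$ meets $Kx$ nontrivially, and we obtain an obstruction. In the orthogonal case with $K\ne F$, suppose that $x^M\not\le Kx$. Then $x^M$ contains a vector $e\notin Kx$ that $P$ fixes modulo $Kx$. Applying a root subgroup to $e$ shows that $Kx\le x^M$. So $x^M$ meets $Kx\setminus Fx$ in any case, and we again obtain an obstruction.

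\emph{Step 3: case} (H1) \emph{with $r\ge3$.} If $M$ is a sum of some of the $Z_i$, then it is invariant under $K^*$, and the first paragraph of Step 2 applies with $K^*$ in place of $S$.

Otherwise $(q,r)=(2,6)$ and $M\cap Z_1$ consists of the forms $\tr(s(xy^2+x^2y))$ with $s\in s_0\F_8$, for some $s_0\ne0$. In the symplectic case, $M$ either contains the full subgroup $Z_0$ or is alternating, and both are excluded. In the orthogonal case, suppose that $|M|>8$. Then $M$ contains $Z_2$ or $Z_3$. So for every $x\ne0$ there is $t\in(\F_4\cup\F_8)\setminus\F_2$ with $tx\in x^M$. This gives $s_0x^3(t+t^2)\in\F_8$. Hence $s_0x^3\in\F_8$ for all $x$, which is false.

\emph{Step 4: case} (H1) \emph{with $r=2$.} Here $\kappa$ is symplectic and $Z=Z_0\oplus Z_1$, where $Z_0$ is full and $Z_1$ has an obstruction. By Lemma~\ref{lemEven}, either $G_0$ has an element $\gamma$ with $\gamma^2\notin F$, or $q=3$ and $G=Q_8$.

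In the first case $A$ does not centralize $Z_0$, and $Z_0$ is irreducible. Irreducibility is clear if $q=p$. It follows from Lemma~\ref{lemIrr} if $p=2$, and from a primitive prime divisor otherwise. As $|Z_1|<|Z_0|$, every submodule contains $Z_0$ or lies in $Z_1$, so $M$ does not exist.

In the second case $Z$ is a sum of three distinct $1$-dimensional modules. Any two of them span the full subgroup $Z_0$ attached to one of the three fields of order $9$ normalized by $G$. So $|M|=3$.

\emph{Step 5: the rest of case} (H3). If $S=\SL_2(5)$ and $K\ne F$, then $S$ and $\SL_2(9)$ have the same submodules in $Z$, and Step 2 applies. Otherwise $K=F$, $\kappa$ is symplectic and $M\ne0$. We show that $M$ is full. If $r=2$, then $Z$ is irreducible and we are done.

Let $S=2_-^{1+4}$. It contains five pairwise anticommuting involutions $g_1,\dots,g_5$, which an element of order $5$ permutes cyclically up to sign. Let $\beta$ be the invariant alternating form. The ten forms $\beta(xg_ig_j,y)$ are a basis of $Z$ and afford distinct characters of $S$. After relabelling, $M$ contains those with $j\equiv i+1\pmod5$. Choose $x\ne0$ with $xg_5=x$. No element with square $-1$ has an eigenvector over $\F_3$. Hence $xg_1g_2$ and $xg_2g_3$ span the $1$-eigenspace of $g_5$, while $xg_4g_5$ and $xg_5g_1$ span the $(-1)$-eigenspace. So $Mx=W$.

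Let $S=\SL_2(13)$. We regard $M\otimes\bar\F_3$ as a space of quadratic forms, so that $Mx$ is spanned by their differentials at $x$. An element of order $13$ is diagonal in coordinates $z_m$ of weight $m\in\{\pm1,\pm3,\pm9\}$, and its normalizer permutes these weights transitively. Over $\F_3$ we have $E=\F_{27}\oplus\F_{27}$. Thus $E$ contains a vector $x_1$ with all coordinates nonzero, and a vector $x_2$ whose nonzero coordinates are exactly $z_1,z_3,z_9$.

Since $S$ fixes no nonzero quadratic form, $M\otimes\bar\F_3$ contains a weight vector of nonzero weight. Up to conjugacy and scalars, this is $z_1z_3$ or $s z_1^2+s'z_3z_{-1}$. For $z_1z_3$, and for $s'=0$, the differentials of the six conjugates are independent at $x_1$. For $ss'\ne0$ they are independent at $x_2$. In these cases $M$ is full, because $G$ is transitive. Otherwise all weight vectors, including those of weight $0$, vanish at $x_2$. By transitivity the forms in $M$ then vanish everywhere, which is a contradiction.
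\end{proof}

So $M$ is $Z$-full if and only if it has no obstruction and $|M|\ge|Zx|$. Together with Lemma~\ref{lemObs}, this gives (F2) and (F3). It also gives (F1), since for $p=2$ the symplectic case does not arise in (1) or (2).

\subsection{The parabolic and elliptic quadrics}

If $\dim V_0=1$, then $U/Z$ is irreducible by Lemma~\ref{lemIrr}. So $N=U$ or $N\le Z$, and (F4) follows.

Suppose that $\dim V_0=2$. As an $S$-module $U/Z$ is $W\oplus W$. Hence $Y=0$, or $N=U$, or
\[
Y=\{\theta\circ w\mid w\in\Hom_K(E,K)\}
\]
for a nonzero $F$-linear map $\theta:K\to V_0$. In every case $Yx$ is the span of the images of the maps in $Y$. The next proposition therefore gives (F5).

\begin{proposition}\label{propEll}
Suppose that $\dim V_0=2$ and $Yx=V_0$. If $N\cap Z$ is $Z$-full, then $\delta=1$ and $N$ is full. Otherwise $q$ is odd, $\delta=2$, and after conjugation there is an $\Hb$-invariant subgroup $U'$ of $U$ with the following properties:
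\begin{enumerate}
\item[(1)] $N\le U'$ and $H\le U'Z\Hb$;
\item[(2)] $Z'=U'\cap Z$ has an obstruction;
\item[(3)] the $U'$-orbits on $X_x$ correspond bijectively, by intersection, to the $Z'$-orbits on the vectors of $X_x$ with $v=0$.
\end{enumerate}
In particular, $N$ is not full in the second case.
\end{proposition}
\begin{proof}
The first claim is clear. Suppose that $N\cap Z$ is not $Z$-full. Then $N\ne U$, so $Y$ is given by a surjective map $\theta$. Put $\rho(s,s')=\beta_0(\theta s,\theta s')$. By \eqref{eqComm}, we have $e\in x^{[N,N]}$ if and only if
\[
\rho(w(x),w'(e))=\rho(w'(x),w(e))\quad\text{for all }w,w'\in\Hom_K(E,K).
\]
This forces $e=tx$, where $t\in K$ is self-adjoint for $\rho$. Such elements $t$ form a subfield $K_1\supseteq F$ that stabilizes $\ker\theta$, the radical of $\rho$. So $K_1$ acts on the plane $V_0$. As $[N,N]$ is not $Z$-full, we get $K_1=\F_{q^2}$ and $Y=\Hom_{K_1}(E,V_0)$.

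Fix $t\in K_1\setminus F$. If $q$ were even, we would have $\beta_0(v,tv)=\beta_0(\sqrt t\,v,\sqrt t\,v)=0$ for all $v$, and so $\beta_0=0$. Thus $q$ is odd. By Proposition~\ref{propZ}, $N\cap Z$ has an obstruction, and it must lie in $K_1$. So $\delta=2$.

Let $U'$ consist of the elements $u(\alpha,B)$ with $\alpha\in Y$ and $B(tx,y)=B(x,ty)$. Then $Z'=\bigoplus_{i\text{ even}}Z_i\ge N\cap Z$. For each $\alpha\in Y$, the group $U'$ contains $u(\alpha,-\frac12\beta_0(\alpha\,\cdot,\alpha\,\cdot))$, and this element fixes $(w,0,x)$ if $\alpha x=0$. This gives (2) and (3), and also $U'Z=\hat Y$.

By Lemma~\ref{lemH1} we may assume that $H\le\hat Y\Hb$. The abelian group $\hat Y/Z'$ is the $\Hb$-module $Y\oplus Z/Z'$, and $NZ'/Z'$ is the graph of an $\Hb$-homomorphism $\psi:Y\to Z/Z'$. It remains to show that $\psi=0$. This is clear if $-1\in S$, which covers (H3).

In case (H2), the functionals $\xi_x:B\mapsto\tr B(x,tx)$ span the dual of $Z/Z'$. If $\psi\ne0$, then $x\mapsto\xi_x\circ\psi$ is an $S$-equivariant map from $E^\#$ to the nonzero vectors of $Y^*\cong E$. By transitivity it is a bijection. But it takes the same value at $x$ and $-x$.

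In case (H1), $\psi\ne0$ gives $Y\cong Z_i$ for some odd $i<r/2$. An element of $A$ acts on $V_0$ as a scalar $\mu\in K_1$ with $\mu^2=\lambda\in F$, and on $Y$ as $\mu\gamma^{-1}$. So $R$ divides $2de$, where $e=1-p^k(1+q^i)$ for some $k$. Since $e\equiv1\pmod{q+1}$, Lemma~\ref{lemEven} gives $q=3$ and $r\equiv2\pmod4$. Shifting the three exponents in $e$ as in the proof of Lemma~\ref{lemNT}, we get $3^{\lceil r/3\rceil-1}<4d$. As $d\mid\gcd(r,R)$, this leaves only $r=6$ and $i=1$. But $4\cdot3^k\not\equiv1\pmod{13}$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmA}: the general case}

We suppose throughout this section that $N$ is not full, and we decide when $H$ is transitive on $X$.

In case (H1) with $r\ge3$, Proposition~\ref{propOne} and Lemma~\ref{lemCop} show that $H$ is intransitive. Consider (H1) with $\cP=W(3,q)$. By Step~4 of Proposition~\ref{propZ}, either $p\nmid|\Hb|$, or both $N$ and $C_U(A)$ lie in $Z_1$. So $H$ is again intransitive. For $\cP=Q(2r,q)$ we have $N\le Z$, and Lemmas~\ref{lemH1} and~\ref{lemCop} give the same conclusion. We may therefore assume that (H2) or (H3) holds and that $\dim V_0\ne1$.

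In case (H2), the stabilizer $S_x$ is perfect unless $S$ is one of
\begin{equation}\label{eqList}
\SL_2(K),\quad\SL_3(2),\quad\SL_3(3),\quad\Sp_4(3),\quad A_6,\quad\Sp_6(2),\quad G_2(2)'.
\end{equation}
Suppose that $x\mapsto\xi_x\in\Xi_x$ is an $S$-equivariant map given by $\F_p$-linear or quadratic forms in $x$. Then $\sum_x\xi_x=0$, since $n(p-1)>2$. By Lemma~\ref{lemChi}(c), $H$ is intransitive as soon as $\chi_x:=\chi_{\xi_x}$ vanishes on $S_x$.

\begin{lemma}\label{lemAdd}
Suppose that $p=2$, $S\ne\SL_3(2)$, and $x\mapsto\xi_x$ is additive. Then $\chi_x$ vanishes on $S_x$.
\end{lemma}
\begin{proof}
We need only consider the groups in \eqref{eqList}. For $\SL_2(K)$ and $A_6$, the group $S_x$ is generated by involutions $h$, and each satisfies $C_E(h)=E(1+h)$. So Lemma~\ref{lemChi}(b) applies.

For $\Sp_6(2)$ and $G_2(2)'$, the group $S_x$ is $2^5{:}S_6$ or $4^2{:}S_3$, and its abelianization has order $2$. Suppose that $\chi_x\ne0$. In $\Sp_6(2)$, take a transvection $h$. Then $\chi_y(h)=1$ for the $30$ vectors $y\in C_E(h)\setminus[E,h]$. In $G_2(2)'$ there are $63$ involutions, all conjugate, and $12$ of the $15$ involutions of $S_x$ lie outside $S_x'$. So for an involution $h$ we have $\chi_y(h)=1$ for $12$ of the $16$ vectors $y\in C_E(h)$. Both counts contradict the additivity of $y\mapsto\xi_y(c(h))$.
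\end{proof}

\subsection{The subgroups with an obstruction}

\begin{proposition}\label{propObs}
Suppose that $V_0=0$ and that $N$ has an obstruction $t$. Then $H$ is transitive on $X$ if and only if \textup{(E2)} holds.
\end{proposition}
\begin{proof}
Put $\xi_x(B)=\tr B(x,tx)$, so that $\xi_x\in\Xi_x$. If $\kappa$ is symplectic and $p=2$, then we may take $t=1$, and $x\mapsto\xi_x$ is additive. If $\kappa$ is quadratic, then $K\ne F$. If $K=F$ and $p$ is odd, then $N=1$.

We first note the following. Let $p=3$, and let $h$ be a transvection with $eh=e+x$. Then $\xi_e+\xi_{e+x}+\xi_{e-x}=-\xi_x$, so $\chi_x(h)=0$ by Lemma~\ref{lemChi}(b).

In case (H3) we have $p^2\nmid|\Hb|$. If $K=F$, then $N=1$ and $|X_x|=q^r$ does not divide $|H|$. Otherwise $S=\SL_2(5)\le\SL_2(9)$, and a Sylow $3$-subgroup of $\Hb_x$ is generated by a transvection $h$ as above. So $H$ is intransitive by Lemma~\ref{lemChi}(a).

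In case (H2) we go through \eqref{eqList}, using Lemma~\ref{lemAdd} when $\kappa$ is symplectic and $p=2$. This leaves the following groups.

(i) $S=\SL_2(K)$ with $p$ odd. Here $S_x=\{h_y\mid y\in K\}$ is a root subgroup. The case $p=3$ was settled above, so let $p\ge5$ and $|K|=p^m$. Write $\chi_x(h_y)=\tr(s_0y)$. Conjugating by diagonal matrices gives $\chi_{sx}(h_y)=\tr(s_0ys^{-2})$ for $s\in K^*$. The left side is a quadratic form in $s$ over $\F_p$. If the right side is not identically zero, then its algebraic degree is the digit sum of $p^m-3$, namely $m(p-1)-2$. So $s_0=0$ unless $|K|=5$. If $|K|=5$, then $N=1$ and $25\nmid|H|$.

(ii) $S=\SL_2(K)$ with $p=2$ and $\kappa$ quadratic. The functional $\xi_x$ factors through a quotient of $Z/N$ that is a sum of modules $Z_i$ with $i\ne0$. Over $\bar\F_2$ these are sums of tensor products of two Galois conjugates of the natural module. They are therefore free over $\la h\ra$ for $1\ne h\in S_x$, and Lemma~\ref{lemChi}(b) gives $\chi_x(h)=0$.

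(iii) $S=\SL_3(3)$ or $\Sp_4(3)$. Here $N=1$, and a Sylow $3$-subgroup of $H$ has order $3^r=|X_x|$. If $H$ is transitive, then no element of order $3$ fixes a vector outside $W$. Take $h$ of order $3$ with one Jordan block on $W$ if $r=3$, and with two blocks if $r=4$. Then $\dim C_V(h)\ge 2r/3>\dim C_W(h)$, which is a contradiction.

(iv) $S=\SL_3(2)$ and $\cP=W(5,2)$. Suppose that $N=1$. An involution fixes at least $8$ vectors, of which only $4$ lie in $W$. So $H$, of order $168$, is not transitive on the $56$ vectors of $X$.

Otherwise $N$ is the space of alternating forms and $Z/N\cong W$. This group acts regularly on the quadratic forms that polarize to $\kappa$ and vanish on $W$. So $c$ is a coboundary if and only if $H$ preserves a quadratic form that polarizes to $\kappa$, and then $H$ is intransitive. For the unique nonzero class, $S$ acts on the affine space $Z/N$ as $\PSL_2(7)$ on $8$ points. Its subgroup $S_x\cong S_4$ is transitive on them, so $\chi_x\ne0$. By Lemma~\ref{lemChi}(a), $H$ is transitive. This is (E2).
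\end{proof}

\subsection{The hyperbolic quadrics with $K=F$}

\begin{proposition}\label{propHyp}
Suppose that $V_0=0$ and that $N$ has no obstruction. Then $H$ is transitive on $X$ if and only if \textup{(E1)} holds.
\end{proposition}
\begin{proof}
By Proposition~\ref{propZ}, $\cP$ is hyperbolic, $K=F$ and $N\le C_Z(S)$. In case (H3) we have $|Zx:Nx|\ge9$, which does not divide $|\Hb|$. So we are in case (H2).

We identify a bivector $x\wedge e$ with the functional $B\mapsto\tr B(x,e)$. Choose $\xi=x\wedge e$ as follows. The line $\ell=\la x,e\ra$ is arbitrary if $S$ is $\SL_r(q)$ or $A_7$, totally isotropic if $S=\Sp_r(q)'$, and a line of the generalized hexagon if $S=G_2(q)'$. Then $\xi\in\Xi_x$. The $S_x$-orbit of $e+Fx$ consists of all nonzero vectors of a subspace of $E/Fx$ of dimension at least $2$. So the hypotheses on $\Omega$ in Lemma~\ref{lemChi}(c) hold, and $H$ is intransitive if $\chi_\xi$ vanishes on $S_\xi$.

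This is so if $q\ge4$, since $S_\xi$ is then perfect. By Bell's result it is also so for $S=\SL_r(q)$, unless $(r,q)$ is $(3,2)$ or $(4,2)$.

Let $S=\Sp_r(q)$ with $r\ge6$ and $q\le3$. Then $O_p(S_\xi)\le S_\xi'$, so $\chi_\xi$ factors through $\SL_2(q)\times\Sp_{r-4}(q)$.

Suppose that $q=3$. Some element of $S$ negates $\xi$ and centralizes the second factor, so $\chi_\xi$ vanishes on that factor. Take a regular unipotent element $h$ of a Levi subgroup $\SL_3(3)$ such that $h$ fixes $\xi$. It has order $3$, it induces a transvection on $\ell$, and $\xi=\eta(1+h+h^2)$ for a totally isotropic bivector $\eta$. By Lemma~\ref{lemChi}(b), $\chi_\xi=0$.

Suppose that $q=2$. Let $\epsilon_1$ and $\epsilon_2$ be the values of $\chi_\xi$ on the transvections of the two factors. Take a transvection $h$ with centre $z$, a vector $y\in z^\perp\setminus\la z\ra$, and vectors $e_1,e_2\in\la y,z\ra^\perp$ that are independent modulo $\la y,z\ra$. The three bivectors $y\wedge e_1$, $y\wedge e_2$ and $y\wedge(e_1+e_2)$ sum to zero, and each takes the value $\epsilon_2$ on $c(h)$. So $\epsilon_2=0$.

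Now take hyperbolic pairs $(e_1,z_2)$ and $(e_2,z_1)$ spanning orthogonal planes. Let $h$ map $e_i$ to $e_i+z_i$ and fix $\la z_1,z_2\ra^\perp$ pointwise. Then
\[
e_1\wedge z_1+e_2\wedge z_2+(e_1+e_2)\wedge(z_1+z_2)+z_1\wedge z_2=(e_1\wedge e_2)(1+h).
\]
The four terms on the left take the values $\epsilon_1,\epsilon_1,\epsilon_1,0$ on $c(h)$. So $\epsilon_1=0$ by Lemma~\ref{lemChi}(b).

For $S=A_7$, $A_6$ and $G_2(2)'$, we show that $H^1(S,Z/C_Z(S))=0$. For $A_7$, the module $Z$ is a direct summand of the permutation module of degree $7$, and we apply Shapiro's lemma. For $A_6$, the module $Z$ is a permutation module of degree $6$. The long exact sequence identifies our group with the kernel of the restriction $H^2(A_6,\F_2)\to H^2(A_5,\F_2)$. This kernel is zero, as $\SL_2(9)$ contains $\SL_2(5)$.

For $G_2(2)'$, the module $Z/C_Z(S)$ is irreducible of dimension $14$, and we use Scott's argument \cite{Sco}. By the character table \cite{Atlas} there are $g_1,g_2,g_3$ in the classes $3A$, $3B$, $7A$ with product $1$. They generate $S$, because the only maximal subgroups of order divisible by $7$ are isomorphic to $\PSL_2(7)$, which has a single class of elements of order $3$. From their eigenvalues on $E$, their commutator spaces have dimensions $6$, $10$ and $12$. The value of a cocycle at $g_i$ lies in the commutator space of $g_i$, and the relation $g_1g_2g_3=1$ imposes $14$ independent conditions. So the cocycles form a space of dimension at most $14$, which is the dimension of the space of coboundaries.

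It remains to consider $S=\SL_3(2)$, $\SL_4(2)$ and $\Sp_4(3)$. In each case $H^\infty\cong S$. Since $Z$ acts regularly on the totally singular complements of $W$, the restriction $c|_S$ is a coboundary if and only if $H^\infty$ stabilizes one of them. In that case $H$ is intransitive, as shown above.

Suppose that $c|_S$ is not a coboundary. Every $\xi\in\Xi_x$ has the form $x\wedge e$, and $|S_\xi:S_{x,\xi}|$ is prime to $p$. By Lemma~\ref{lemChi}(a), it suffices to show that $\chi_\xi\ne0$ on $S_\xi$ for each such $\xi$.

For the first two groups the nonzero class is unique, by Bell's result. For $\SL_3(2)$, the group $S_\xi\cong S_4$ is transitive on the affine space $Z$, as in the previous proof. For $\SL_4(2)\cong A_8$, this affine space consists of the subsets of odd size of an $8$-set, modulo complementation. The functional $\xi$ is a partition into two $4$-sets, and $\chi_\xi(h)=1$ if $h$ swaps them.

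For $\Sp_4(3)$ we have $Z=C_Z(S)\oplus D$. Here $D$ is the quotient of $\mathcal L/3\mathcal L$ by its radical, where $\mathcal L$ is the root lattice of type $E_6$. The group $S$ acts on $D$ as the derived subgroup of the Weyl group $\mathcal W=\la s_1,\dots,s_6\ra$, with Bourbaki's numbering. So
\[
H^1(S,Z)=H^1(\mathcal W,D)\oplus H^1(\mathcal W,D\otimes\textup{sgn}).
\]
The first summand has dimension at most $6-5=1$, since $\mathcal W$ is generated by six reflections. In the second, we may normalize a cocycle to vanish on $\la s_2,s_3,s_5\ra$. If it vanishes on two commuting reflections, then it vanishes on every element that commutes with both, since the two have no common nonzero fixed vector. Hence it vanishes on $s_1$ and $s_6$, and then on $s_4$. So $\dim H^1(S,Z)\le1$.

The $720$ vectors of norm $6$ in $\mathcal L$ and the $270$ vectors of norm $4$ form two $\mathcal W'$-orbits. In $\mathcal L/3\mathcal L$ they give orbits of lengths $240$ and $270$. These lie over the orbits of lengths $80$ and $90$ in $D\cong D^*$. Thus $\mathcal L/3\mathcal L$ is the nonsplit extension defined by $c$, and the stabilizer of a vector in either orbit moves its three preimages. The totally isotropic and the hyperbolic bivectors $x\wedge e$ project to these two orbits, with the same stabilizers. So $\chi_\xi\ne0$ in both cases. This gives (E1).
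\end{proof}

\subsection{The elliptic quadrics}

\begin{proposition}
Suppose that $\dim V_0=2$. Then $H$ is transitive on $X$ if and only if \textup{(E3)} holds.
\end{proposition}
\begin{proof}
Suppose first that $Yx=V_0$, and take $U'$ as in Proposition~\ref{propEll}. Put $H^*=HU'\cap Z\Hb$. If $H$ is transitive on $X$, then $H^*$ is transitive on the singular vectors of $W\oplus E$ outside $W$. The group induced by $H^*$ on this hyperbolic space meets the unipotent radical in $Z'$, which has an obstruction. This contradicts Proposition~\ref{propObs}.

Now suppose that $Yx\ne V_0$. If $p$ is odd, then $H$ is intransitive by Lemmas~\ref{lemH1} and~\ref{lemCop}. Let $p=2$. For a nonzero $\F_2$-linear functional $\nu$ on $V_0$ that vanishes on $Yx$, put $\xi_x(\alpha)=\nu(\alpha x)$. By Lemma~\ref{lemAdd}, we may assume that $S=\SL_3(2)$ and $\cP=Q^-(7,2)$.

If $Y=0$, then the class of $c|_S$ lies in $H^1(S,W)\otimes V_0\cong V_0$. It is killed by a suitable $\nu$, so $H$ is intransitive.

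Let $Y=\Hom(E,\la v\ra)$. Then $c$ describes the action of $H$ on the affine space $v+W$. If $c|_S$ is a coboundary, then $H$ fixes a vector of $v+W$ and is intransitive on $X$. Otherwise $H$ fixes no nonzero vector, and $\chi_x\ne0$ as in part (iv) of the proof of Proposition~\ref{propObs}. By Lemma~\ref{lemChi}(a), it remains to prove that $Z\le N$ in this case.

Let $g\in H$ map to an element of order $4$ of $S$, so that $g\in\Omega_8^-(2)$. It acts on $v+W$ with two $4$-cycles. One of these is a basis $a_0,\dots,a_3$ of $W+\la v\ra$, with $a_ig=a_{i+1}$ and subscripts modulo $4$. Extend it to a symplectic basis by $b_0,\dots,b_3$, and put $\epsilon_i=\kappa(b_i)$. As $\kappa(a_i)=1$, the Arf invariant is $\sum\epsilon_i=1$.

Write $b_ig=b_{i+1}+\sum_jm_{ij}a_{j+1}$ with $m_{ij}=m_{ji}$. Since $g$ preserves $\kappa$, we have $\sum_{j\ne i}m_{ij}=\epsilon_i+\epsilon_{i+1}$. Adding the equations for $i=0$ and $i=2$ gives $m_{01}+m_{12}+m_{23}+m_{30}=1$. Hence
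\[
b_ig^4=b_i+a_{i-1}+a_{i+1}+\tau a_i,\qquad\text{where }\tau=\textstyle\sum_jm_{jj}.
\]
If $\tau=1$, then $g^4-1$ has rank $4$, so $g$ has a single Jordan block and lies outside $\Omega_8^-(2)$. So $\tau=0$, and $[V,g^4]=\la a_0+a_2,a_1+a_3\ra\le W$. Thus $1\ne g^4\in Z$. As $Z$ is irreducible, $Z\le N$. This gives (E3).
\end{proof}

The nonzero cohomology classes that appear in this section show that (E1), (E2) and (E3) occur.

\section{Proof of Theorems \ref{thmA} and \ref{thmB}: the quadrangle case}

In this section $\cP=Q^-(5,q)$ and $E=V_0=K=\F_{q^2}$, so that $Z\cong F$ and $|X_x|=q^3$. The commutator \eqref{eqComm} is a nondegenerate alternating form on $U/Z$, for which $M_1$ and $M_2$ are orthogonal and nondegenerate. If $Z\not\le N$, choose a nonzero $\F_p$-linear functional $\zeta$ on $Z$ that vanishes on $N\cap Z$. Then $Y$ is totally isotropic for the composite of $\zeta$ and the commutator. So $|Y|\le q^2$, and $Y$ contains neither $M_1$ nor $M_2$.

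If $N$ is full, then $Yx=V_0$ and $|N|\ge q^3$, and therefore $Z\le N$. The converse is clear, so (F6) holds.

Let $A_0$ be the normal abelian $p'$-subgroup of $\Hb$ consisting of the elements that act on $E$ and $V_0$ as scalars $\gamma,\mu\in K^*$. Such an element acts on $M_1$ and $M_2$ as $\mu\gamma^{-1}$ and $\mu\gamma^{-q}$.

Suppose that $p^{2f}-1$ has a primitive prime divisor $\ell$. Take an $\ell$-element $g\in A_0$ with $\gamma\ne1$. It acts on each $M_i$ trivially or irreducibly, and irreducibly on at least one. So if $|Y|\ge q^2$ and $Y$ contains neither $M_i$, then $Y$ is the graph of a $\la g\ra$-isomorphism $y\mapsto\omega y^{p^k}$ from $M_1$ to $M_2$. The condition $Yx=V_0$ for all $x$ says that $yx+\omega y^{p^k}x^q\ne0$ for $xy\ne0$. This means that $Y$ is a twisted field, and the proof of Theorem~\ref{thmB} is complete.

If $q=8$, take instead a $3$-element $g\in\Hb$ whose image in $G$ has order $9$, cf.\ Lemma~\ref{lemS}. Then $g^3\in A_0$ acts nontrivially on some $M_i$, and $g$ is irreducible on each such $M_i$. The only other $q$ without a primitive prime divisor are odd primes. For those $p\nmid|\Hb|$, so $H$ is transitive on $X$ only if $N$ is full.

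\begin{proposition}
Suppose that $N$ is not full. Then $H$ is transitive on $X$ if and only if \textup{(E4)} or \textup{(E5)} holds.
\end{proposition}
\begin{proof}
Sufficiency is clear for (E5). For (E4), the set $X$ is the product of $E^\#$ and the set of the $q^3$ other points of the unital, and these two sets have coprime sizes.

Conversely, let $H$ be transitive. We may assume that $g$ exists as above. We shall use the fact that a cyclic $p$-group of affine maps is transitive on $\F_p^m$ only if $m\le1$ or $p^m=4$.

Suppose that $A_0$ centralizes one of the $M_i$. We may take it to be $M_1$, by changing the identification of $V_0$ with $K$. Then $A_0$ has no nonzero fixed vector on $M_2$, and $g$ is irreducible on $M_2$. Since $N$ is not full, $M_2\not\le Y$, and so $Y\le M_1$. By Lemma~\ref{lemCop}, we may assume that $H\le\hat M_1\Hb$, where $\hat M_1$ is the preimage of $M_1$ in $U$.

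The group $\Hb$ stabilizes $M_1$, so each of its elements induces the same automorphism of $K$ on $E$ and on $V_0$. Hence $\hat M_1\Hb$ lies in the group $\GamU_3(q)$ of the Hermitian form whose diagonal is $\kappa$. The Sylow $p$-subgroups of $\Hb$ are cyclic of order dividing $2f$, so $|M_1:Y|$ is $p$ or $4$. If $|Y|>q$, then $Z=[N,N]$. Otherwise $q\in\{2,4\}$ and $|M_1:Y|=2f$, and the inequality $|N|\ge q^3/(2f)$ gives $Z\le N$. So (E4) holds.

Suppose now that $A_0$ centralizes neither $M_i$. By Lemma~\ref{lemCop} we may assume that $H\le NZ\Hb$, so $Yx=V_0$ for all $x\in E^\#$. As $N$ is not full, $Z\not\le N$. Hence $|Y|=q^2$, every nonzero element of $Y$ is invertible, and $Y$ is its own orthogonal complement for the form defined by $\zeta$.

We claim that $p$ is odd. If $p=2$, then the commutator is the polar form of the hyperbolic quadratic form $\det$ on $U/Z$. For $t\in F$ put
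\[
\Sigma_t=\sum_{\alpha\in Y}(-1)^{\zeta(t\det\alpha)}.
\]
This is the exponential sum of a quadratic form on $\F_2^{2f}$, so it is divisible by $q$. Poisson summation over the self-dual subgroup $Y$ gives $\Sigma_t=\Sigma_{1/t}$ for $t\ne0$. Also $\Sigma_0=q^2$, and $\Sigma_1\in\{0,q^2\}$ because $\zeta\circ\det$ is additive on $Y$. Hence $2q$ divides $\sum_t\Sigma_t$. But this sum equals $q$, since only one element of $Y$ has determinant zero. This proves the claim.

It follows that $q\ne8$, so $Y$ is a twisted field. The $N$-orbits on $X_x$ form an affine space over $Z/(N\cap Z)$, on which a Sylow $p$-subgroup of $\Hb_x$ must be transitive. That subgroup is cyclic of order dividing $f$. So $|Z:N\cap Z|=p$ and $p\mid f$, and (E5) holds.
\end{proof}

It remains to exhibit examples. Let $p\mid2f$, and let $\varphi$ be the automorphism of $K$ of order $p$, applied to the coordinates of $V=K^3$.

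For (E4), take a subgroup $N_1$ of index $p$ in $\hat M_1$ that contains $Z[\hat M_1,\varphi]$, and take $u\in\hat M_1\setminus N_1$. Then $(\varphi u)^p\in N_1$, and $H=\la N_1,K^*,\varphi u\ra$ is an example with $N=N_1$.

For (E5), let $p$ be odd. Take $\kappa=\tr_{K/F}(\epsilon(wx+v^2))$, with $\epsilon$ fixed by $\varphi$ and chosen so that $\kappa$ is elliptic. Let $N_0$ be the unipotent radical of the stabilizer of $W$ in the isometry group of $wx+v^2$. The group
\[
T=\{(w,v,x)\mapsto(\gamma^qw,\mu v,\gamma x)\mid\gamma,\mu\in K^*,\ \mu^2=\gamma^{q+1}\}
\]
normalizes $N_0$, centralizes $Z$ and is transitive on $E^\#$. Take a subgroup $Z_*$ of index $p$ in $Z$ that contains $[Z,\varphi]$, and take $z\in Z\setminus Z_*$. Then $H=\la N_0,Z_*,T,\varphi z\ra$ is an example with $N=N_0Z_*$. This completes the proof of Theorem~\ref{thmA}.

\section{Proof of Corollary \ref{cor}}

The isotropic vectors of the unitary space are the singular vectors of $Q^+(4m-1,q)$ or $Q^-(4m+1,q)$. The subspace $W$ is a maximal totally singular subspace of this quadric, of dimension $r=2m\ge4$ over $\F_q$. As $H$ contains $\F_{q^2}^*$, it is of type (R1) in the unitary space if and only if it is so in the quadric.

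None of the exceptions in Theorem~\ref{thmA} arises. Indeed, those of rank at least $4$ involve $\SL_4(2)$ or $\Sp_4(3)$, and neither group normalizes a field of order $q^2$ on $E$. So $H$ is of type (R1) if and only if $G$ is transitive and $N$ is full. Now (1) is (F3).

In odd dimension, a full subgroup $N$ has $0\ne Y\le\Hom_{\F_{q^2}}(E,V_0)$. The latter module is irreducible by Lemma~\ref{lemIrr}, so $N$ covers the unitary unipotent radical modulo its centre. This centre is also the derived subgroup of the radical, so $N$ is the whole radical. The converse is clear, and (2) follows.

Finally, if $O_p(H)=1$, then $N=1$. The trivial subgroup is not full, and $N\ne1$ in each of (E2)--(E5). This completes the proof.

\end{document}
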